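\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{topsep=4pt,itemsep=2pt,parsep=0pt}
\setlist[enumerate]{label={\textup{(\arabic*)}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\points}{\mathcal{U}}
\newcommand{\sets}{\mathcal{F}}
\newcommand{\sol}{\mathcal{S}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\lp}{\mathsf{lp}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\is}{\mathsf{is}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\hor}{\mathsf{hor}}
\newcommand{\ver}{\mathsf{ver}}
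\newcommand{\reach}{\mathsf{reach}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\SSC}{\textsc{Segment Set Cover}}
\newcommand{\WSSC}{\textsc{Weighted Segment Set Cover}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Optimal approximation algorithms for covering points\\ with extended axis-parallel segments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In axis-parallel \SSC{} one has to cover given points in the plane by a cheapest subfamily of given horizontal and vertical segments. In the \emph{$\delta$-extension} model the selected segments are stretched by a factor of $1+\delta$, while those of the optimum they compete with are not. Kowalska and Pilipczuk excluded a PTAS for $\delta=\frac12$.

We find the exact range in which their theorem holds: there is no PTAS for $\delta\leq 2$, whereas for $\delta>2$ a solution no heavier than the optimum can be computed in polynomial time. For $\sqrt2<\delta<2$ the best possible approximation ratio is exactly $\frac32$, and for $\delta=\frac12$ no ratio below $\frac53$ is possible. More generally, if the stretched segments include their endpoints, then for every $\delta$ threshold rounding of the natural linear program has the best possible ratio for the weighted problem. The lower bounds assume $\mathsf{P}\neq\mathsf{NP}$. The stated factors use the recent proof of the Unique Games Conjecture; the location of the transition does not.
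\end{abstract}

\section{Introduction}

An instance of \textsc{Set Cover} consists of a finite universe $\points$ and a family $\sets$ of sets that together cover it, and one looks for a smallest subfamily that still does so. In \SSC{} the universe is a set of points in the plane and the members of $\sets$ are closed segments. In \WSSC{} each segment $s$ also has a weight $\w(s)\geq 0$, and the total weight is minimized. We denote the optimum by $\opt$. Throughout the paper, coordinates and weights on input are rational and \emph{all segments are axis-parallel}.

\paragraph*{Approximation.}
The method of Gaur, Ibaraki and Krishnamurti~\cite{GIK} gives a $2$-approximation: solve the linear relaxation, assign each point to a direction that covers it to the extent of at least $\frac12$, and solve the resulting one-dimensional problems exactly. Replacing $\frac12$ by a well-chosen threshold gives better ratios for several stabbing problems, as shown by Kovaleva and Spieksma~\cite{KS} and by Elbassioni and Ray~\cite{ER}; the latter paper lists covering points with segments among its motivating problems. Recently Elbassioni, Gajjala and Ray~\cite{EGR} proved tight hardness results for stabbing, by combining the framework of Kumar, Manokaran, Tulsiani and Vishnoi~\cite{KMTV} with OpenAI's proof of the Unique Games Conjecture~\cite{UGT}. For the dual problem of hitting segments with points, see Raman, Sarkar and Yadav~\cite{RSY}. These works concern objects that cannot be enlarged.

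\paragraph*{$\delta$-extension.}
For a segment $s$ of length $|s|$ and $\delta>0$, let $s^{[\delta]}$ be the closed segment obtained by prolonging $s$ by $\delta|s|/2$ at both ends, and let $s^{+\delta}$ be the same segment without its endpoints. (If $s$ is a single point, both are equal to $s$.) We apply this notation to families member by member. An \emph{$r$-approximation with $\delta$-extension} is a polynomial-time algorithm that returns $\sol\subseteq\sets$ such that $\sol^{+\delta}$ covers $\points$ and $\w(\sol)\leq r\cdot\opt$. Here $\opt$ still refers to the original segments. With $\sol^{[\delta]}$ in place of $\sol^{+\delta}$, we speak of \emph{closed} $\delta$-extension.

For fat polygons, Har-Peled and Lee~\cite{HL} obtained a PTAS under a similar relaxation. Kowalska and Pilipczuk~\cite[Theorem~1]{KP} showed that segments behave differently: for some small constant $\gamma>0$, \SSC{} has no $(1+\gamma)$-approximation with $\frac12$-extension unless $\mathsf{P}=\mathsf{NP}$. They also gave an FPT algorithm for the weighted problem with $\delta$-extension, parameterized by $\delta$ and the solution size. We know of no later improvement of their lower bound in this model. It leaves two questions: for which $\delta$ does the hardness persist, and what is the best ratio for a given $\delta$?

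\paragraph*{Our contribution.}
The answer to the first question is a sharp transition at $\delta=2$. Above it there is no loss in the weight at all.

\begin{theorem}\label{thm:transition}
Let $\delta>0$.
\begin{enumerate}
\item If $\delta>2$, then \WSSC{} has a $1$-approximation with $\delta$-extension.
\item If $\delta\leq2$ and $r<\frac54$, then \SSC{} has no $r$-approximation with $\delta$-extension, unless $\mathsf{P}=\mathsf{NP}$.
\end{enumerate}
\end{theorem}

Part (1) cannot be extended to arbitrary directions, because covering points by lines is APX-hard~\cite{DJ} and stretching a very long segment gains nothing. Below the transition we determine the ratio exactly on a whole interval. For $\delta=\frac12$, the factor $1+\gamma$ of~\cite{KP} becomes any constant below $\frac53$.

\begin{theorem}\label{thm:explicit}
Let $\delta>0$.
\begin{enumerate}
\item If $\delta>\sqrt2$, then \WSSC{} has a $\frac32$-approximation with $\delta$-extension.
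\item Unless $\mathsf{P}=\mathsf{NP}$, (unweighted) \SSC{} has no $r$-approximation with $\delta$-extension in any of the following cases:
\[
\delta<2\text{ and }r<\tfrac32;\qquad
\delta<\sqrt5-1\text{ and }r<\tfrac{38}{25};\qquad
\delta<1\text{ and }r<\tfrac53.
\]
\end{enumerate}
\end{theorem}

Behind these bounds is a description of the best ratio for all $\delta$, in terms of intervals on one line.

\begin{definition}\label{def:rho}
A \emph{stack} $\Ii$ is a finite multiset of closed bounded intervals in $\R$, with nonnegative rational weights of positive sum $\w(\Ii)$. The \emph{depth} $d(p)$ of $p\in\R$ is the number of members of $\Ii$ containing $p$. Given $\delta$ and an integer $t\geq1$, let $c(t)$ be the least weight of a subfamily $\Tt\subseteq\Ii$ such that $\Tt^{[\delta]}$ covers all points of depth at least $t$. For an integer $q\geq1$ we put
\[
\val_\delta(\Ii,q)\coloneqq\frac{q}{2\w(\Ii)}\cdot\min_{1\leq t\leq q}\bigl(c(t)+c(q+1-t)\bigr),
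\qquad\text{and}\qquad
\rho(\delta)\coloneqq\sup_{\Ii,q}\ \val_\delta(\Ii,q).
\]
\end{definition}

\begin{theorem}\label{thm:general}
Let $\delta>0$.
\begin{enumerate}
\item If $\delta$ is rational, then \WSSC{} has a $\rho(\delta)$-approximation with closed $\delta$-extension.
\item If $r<\rho(\delta)$, then it has no $r$-approximation with closed $\delta$-extension, unless $\mathsf{P}=\mathsf{NP}$.
\end{enumerate}
\end{theorem}

The function $\rho$ is nonincreasing, and $s^{[\delta']}\subseteq s^{+\delta}\subseteq s^{[\delta]}$ for $\delta'<\delta$. Hence $\rho(\delta)$ is also the approximation threshold without endpoints whenever $\rho$ is continuous at $\delta$, so for all but countably many $\delta$. Writing $\varphi\coloneqq\frac{1+\sqrt5}{2}$, we prove the following about its values.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
\delta & (0,1) & [1,\sqrt5-1) & [\sqrt5-1,\sqrt2) & [\sqrt2,2) & [2,\infty)\\ \hline
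\rho(\delta) & \in[\frac53,2] & \in[\frac{38}{25},2] & \in[\frac32,\varphi] & =\frac32 & =1
\end{array}
\]
We do not obtain a closed form for $\rho(\delta)$ when $\delta<\sqrt2$. Nor do we determine the threshold without endpoints at the jumps of $\rho$; for $\delta=2$ it lies between $\frac54$ and $\frac32$.

The hardness factors above rely on the preprint~\cite{UGT}; without it, they hold under the Unique Games Conjecture. Theorem~\ref{thm:transition} with $1.03$ in place of $\frac54$ is independent of both.

Our algorithm is threshold rounding in the style of~\cite{KS,ER}. We analyze it by repeatedly applying a variant of Vitali's covering argument that tolerates short overlaps. The lower bound of Theorem~\ref{thm:general} follows the principle of~\cite{KMTV,EGR} that examples which are bad for rounding yield hardness. The new difficulty is metric. Without extension only the order of points along a line matters, so gadgets may be distorted freely. With extension they must keep their proportions. Different parts of a gadget then lie in different regions of the plane, and a solution may use a different threshold in each region. We neutralize this by placing gadgets at many scales.

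\paragraph*{Organization.}
Section~\ref{sec:alg} contains the first parts of all three theorems. Section~\ref{sec:two} completes Theorem~\ref{thm:transition}, and Section~\ref{sec:hard} completes Theorems~\ref{thm:explicit} and~\ref{thm:general}. We write $[q]$ for $\{1,\ldots,q\}$.

\section{Algorithms}\label{sec:alg}

A single algorithm serves all values of $\delta$. We first show that its ratio is at most $\rho(\delta)$, and then we bound this quantity.

\subsection{Threshold rounding}

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
Regard single-point segments as horizontal. Compute a rational optimum solution $x$ of the linear program
\[
\text{minimize }\sum_{s\in\sets}\w(s)x_s\qquad\text{subject to}\qquad x\geq0\quad\text{and}\quad\sum_{s\ni p}x_s\geq1\ \text{ for all }p\in\points.
\]
Its value $\lp$ is at most $\opt$. If $\lp=0$, return the support of $x$. Otherwise, let $h(p)$ be the sum of $x_s$ over the horizontal segments containing $p$, and sort $\points$ by nonincreasing $h$. For each of the $|\points|+1$ prefixes of this order, find a lightest cover of the prefix by closed $\delta$-extensions of horizontal segments, and a lightest cover of the remaining points by those of vertical segments, if they exist. Both tasks split into problems of covering points on a line by weighted intervals, which dynamic programming solves in polynomial time. Return the lightest solution found.

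For the analysis, let $q$ be a common denominator of the numbers $x_s$, and take $qx_s$ copies of each segment $s$. Move the segments of each supporting line isometrically into $\R$, so that extensions coming from different lines are disjoint. We get a stack $\Ii$ with $\w(\Ii)=q\cdot\lp$ and $c=c_{\mathrm h}+c_{\mathrm v}$, where the summands correspond to the horizontal and to the vertical segments.

For $t\in[q]$, the points with $qh(p)\geq t$ form a prefix. Every other point of $\points$ lies in at least $q+1-t$ vertical copies. So the algorithm finds a solution of weight at most $c_{\mathrm h}(t)+c_{\mathrm v}(q+1-t)$. Averaging this bound for $t$ and for $q+1-t$, we see that the output has weight at most
\[
\tfrac12\min_{t\in[q]}\bigl(c(t)+c(q+1-t)\bigr)=\val_\delta(\Ii,q)\cdot\lp\leq\rho(\delta)\cdot\opt.\qedhere
\]
\end{proof}

The next fact is folklore. We will use it again in Section~\ref{sec:hard}.

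\begin{lemma}\label{lem:coloring}
For every $q\geq1$, the members of a stack can be colored with $q$ colors so that every point $p$ lies in intervals of at least $\min(d(p),q)$ different colors.
\end{lemma}
\begin{proof}
Process the intervals by nondecreasing left endpoints. The \emph{front} of a color is the largest right endpoint of an interval that has received it so far, or $-\infty$ if there is none. Give each interval a color with the smallest front. When an interval containing $p$ is processed, a color is already present at $p$ if and only if its front is at least $p$. So the interval brings a new color to $p$, unless all colors are already there.
\end{proof}

With $t$ colors, each color class covers all points of depth at least $t$. Thus $c(t)\leq\w(\Ii)/t$, and taking $t=\lceil q/2\rceil$ in Definition~\ref{def:rho} gives $\rho(\delta)\leq2$. A single interval with $q=1$ shows that $\rho(\delta)\geq1$.

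\subsection{Peeling a stack}

The bounds for large $\delta$ come from the following inequality.

\begin{lemma}\label{lem:sum}
Let $(\lambda,r)$ be one of the pairs $(1,1)$, $(1/\sqrt2,\,3/2)$, $(1/\varphi,\,\varphi)$. For $\delta=2\lambda$, every stack $\Ii$ satisfies $\sum_{t\geq1}c(t)\leq r\cdot\w(\Ii)$.
\end{lemma}

Fix such a pair, and note that $1-\lambda\leq\lambda^2$ in all three cases. The plan is to remove a subfamily whose extension covers everything, and to continue by induction. Depths must drop by at most one, so wherever two removed intervals overlap, we put the overlap back. An overlap is short compared with the extensions of the intervals that created it, and for this reason it will never take part in another overlap.

To keep track of this, we define a \emph{piece} to be a weighted closed interval $a$ with a number $\reach(a)\geq0$, declared to be of one of two kinds:
\begin{itemize}
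\item an \emph{ordinary} piece has $\reach(a)=\lambda|a|$, and we put $\rank(a)\coloneqq|a|$;
\item a \emph{token} has $|a|\leq\lambda\cdot\reach(a)$, and we put $\rank(a)\coloneqq\reach(a)$.
\end{itemize}
In both cases $|a|\leq\rank(a)$. The \emph{range} of $a$ is the set of points at distance at most $\reach(a)$ from $a$.

\begin{lemma}\label{lem:select}
Every finite multiset $\Jj$ of pieces has a subfamily $\Aa$ such that:
\begin{enumerate}
\item the ranges of the pieces of $\Aa$ cover all pieces of $\Jj$;
\item no point lies in three pieces of $\Aa$;
\item if two pieces $a,b\in\Aa$ intersect, then both are ordinary and $|a\cap b|\leq\lambda^2\min(|a|,|b|)$; and
\item every component of the intersection graph of $\Aa$ is a path, on at most $1$, $2$ or $3$ vertices for $\lambda=1$, $1/\sqrt2$ or $1/\varphi$, respectively.
\end{enumerate}
\end{lemma}
\begin{proof}
Scan $\Jj$ by nonincreasing rank, and keep a piece unless it is contained in the range of a piece kept earlier. Let $\Aa$ be an inclusion-wise minimal family of kept pieces whose ranges have the same union as the ranges of all kept pieces. Then (1) holds. Among three intervals with a common point, one is contained in the union of the other two. So by minimality no point lies in three ranges of $\Aa$, which gives (2).

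Suppose that $a,b\in\Aa$ intersect and $b$ was kept before $a$. Then $a$ has a point outside the range of $b$, so
\[
|a|>\reach(b)+|a\cap b|.
\]
If $b$ were a token, we would have $|a|\leq\rank(a)\leq\rank(b)=\reach(b)$. So $b$ is ordinary. If $a$ were a token, we would have $|a|\leq\lambda\cdot\rank(a)\leq\lambda|b|=\reach(b)$. So $a$ is ordinary too, and
\begin{equation}\label{eq:pair}
\lambda|b|<|a|\leq|b|,\qquad |a\cap b|<|a|-\lambda|b|\leq(1-\lambda)|a|\leq\lambda^2|a|.
\end{equation}
This proves (3). It also proves (4) for $\lambda=1$, where \eqref{eq:pair} is impossible.

Now suppose that some $b\in\Aa$ meets two other pieces $a,a'\in\Aa$. By \eqref{eq:pair}, in whichever order they were kept, $|a|,|a'|\geq\lambda|b|$. The ranges of $a$ and $a'$ are disjoint, as otherwise three ranges would pairwise intersect and hence have a common point. The distance between $a$ and $a'$ is at most $|b|$, so
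\[
\lambda(|a|+|a'|)<|b|.
\]
For $\lambda=1/\sqrt2$ this is a contradiction, and (4) follows. For $\lambda=1/\varphi$ it yields $|a|,|a'|<(1/\lambda-\lambda)|b|=|b|$. Thus a piece with at least two neighbors is longer than each of them, and no two such pieces are adjacent. Finally, by \eqref{eq:pair} no neighbor of $b$ is contained in $b$, so each contains an endpoint of $b$. By (2) there are at most two of them, and (4) follows again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sum}]
For a multiset $\Jj$ of pieces, let $c_\Jj(t)$ be the least weight of a subfamily whose ranges cover all points lying in at least $t$ pieces of $\Jj$. The \emph{budget} of an ordinary piece $a$ is $r\w(a)$, and that of a token $a$ is $\w(a)$. We show by induction on $|\Jj|$ that $\Phi(\Jj)\coloneqq\sum_{t\geq1}c_\Jj(t)$ is at most the total budget of $\Jj$. The lemma is the case when all pieces are ordinary.

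The empty family is trivial. Otherwise, take the family $\Aa$ from Lemma~\ref{lem:select}; it is nonempty. For intersecting $a,b\in\Aa$, let the \emph{token of $a$ and $b$} be the interval $a\cap b$ with reach $\lambda\min(|a|,|b|)$ and weight $\min(\w(a),\w(b))$. It is a valid token by (3), and its range is contained in the ranges of both $a$ and $b$. Obtain $\Jj'$ from $\Jj$ by replacing each component of $\Aa$ as follows.
\begin{itemize}
\item An isolated piece is deleted.
\item A pair $a,b$ is replaced by its token. Here $r\geq\frac32$, so the budget of this token is at most $(r-1)(\w(a)+\w(b))$.
\item A path $a,b,a'$ is replaced either by its two tokens or by the ordinary piece $b$, whichever has the smaller budget. Here $r=\varphi$. Since $(2-\varphi)\varphi=\varphi-1$, this budget is at most
\[
(\varphi-1)\bigl(\w(a)+\w(a')\bigr)+(2-\varphi)\cdot\varphi\w(b)=(r-1)\bigl(\w(a)+\w(b)+\w(a')\bigr).
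\]
\end{itemize}
In the last two cases all pieces of the component are ordinary. Hence the total budget drops by at least $\w(\Aa)$. Moreover $|\Jj'|<|\Jj|$.

A point lies in at most two pieces of $\Aa$, and if it lies in two, then it also lies in a replacing piece. So every depth drops by at most one. The range of each replacing piece is contained in the range of a piece of $\Jj$ of the same weight. Consequently $c_\Jj(t+1)\leq c_{\Jj'}(t)$ for all $t\geq1$, while $c_\Jj(1)\leq\w(\Aa)$. Therefore $\Phi(\Jj)\leq\w(\Aa)+\Phi(\Jj')$, and the induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:transition}(1) and~\ref{thm:explicit}(1)]
Bounding the minimum in Definition~\ref{def:rho} by the average gives $\val_\delta(\Ii,q)\leq\sum_{t\geq 1}c(t)/\w(\Ii)$. By Lemma~\ref{lem:sum},
\[
\rho(2)\leq1,\qquad\rho(\sqrt2)\leq\tfrac32,\qquad\rho(\sqrt5-1)\leq\varphi.
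\]
Now apply Theorem~\ref{thm:general}(1) with $\delta'=2$, respectively with a rational $\delta'\in(\sqrt2,\delta)$, and recall that $s^{[\delta']}\subseteq s^{+\delta}$.
\end{proof}

\section{Hardness of \SSC{} with $2$-extension}\label{sec:two}

Here we prove Theorem~\ref{thm:transition}(2). Let $\is(G)$ be the size of a largest independent set in a graph $G$. We start from the following gap.

\begin{theorem}\label{thm:is}
Let $\beta=1-1/\sqrt2$ \textup{(\cite{KMS1,KMS2})} or $\beta=\frac12$ \textup{(\cite{KR} with~\cite{UGT})}. For every $\epsilon>0$ it is $\mathsf{NP}$-hard to distinguish $n$-vertex graphs with $\is(G)\geq(\beta-\epsilon)n$ from those with $\is(G)\leq\epsilon n$.
\end{theorem}

We may assume that $G$ comes with a perfect matching. Indeed, the vertices missed by a maximal matching are independent. If there are more than $\epsilon n$ of them, we know the answer. Otherwise we delete them, which at most doubles $\epsilon$.

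\begin{lemma}\label{lem:two}
Given an $n$-vertex graph $G$ with a perfect matching, one can construct in polynomial time an instance $(\points,\sets)$ of \SSC{} such that $\opt\leq3n-2\is(G)$, and $|\sol|\geq\frac52n-\is(G)$ whenever $\sol\subseteq\sets$ and $\sol^{+2}$ covers $\points$.
\end{lemma}
\begin{proof}
Let $V(G)=[n]$, with matching edges $\{2i-1,2i\}$ for $i\in[n/2]$. For each vertex $u$, create the segments $V_u\coloneqq\{u\}\times[0,2n]$ and $H_u\coloneqq[0,2n]\times\{u\}$. For each edge $uv$, create the points $(u,v)$ and $(v,u)$. For each $i\in[n/2]$, create a \emph{row gadget}: the three points
\[
(2i-1,\,n+i),\qquad(2i-\tfrac12,\,n+i),\qquad(2i,\,n+i),
\]
and two short segments joining the middle point to the outer ones. Its reflection in the line $x=y$ is a \emph{column gadget}, which we add as well. The $2$-extension of a short segment just misses the third point of its gadget, because endpoints are excluded. Hence $s$ and $s^{+2}$ cover the same points of $\points$, for every $s\in\sets$.

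Given a vertex cover $C$, take $V_u$ and $H_u$ for all $u\in C$. They cover the points of all edges and at least one outer point of each of the $n$ gadgets. One short segment per gadget completes the cover. Thus $\opt\leq2(n-\is(G))+n$.

Conversely, let $\sol$ cover $\points$, and put $A\coloneqq\{u\colon V_u\in\sol\}$ and $B\coloneqq\{u\colon H_u\in\sol\}$. Then $C\coloneqq A\cup B$ is a vertex cover. Consider a matching edge $uv$. Among $V_u$, $V_v$ and the segments of its row gadget, $\sol$ contains at least two, and at least three if $u,v\in A$. The same holds for $H_u$, $H_v$, the column gadget and $B$. If $u,v\in C$, then one of $A,B$ contains both. Otherwise we would have, say, $u\notin B$ and $v\notin A$, and the point $(v,u)$ would be uncovered. Exactly $|C|-n/2$ matching edges lie inside $C$, so $|\sol|\geq4\cdot\frac n2+|C|-\frac n2\geq\frac52n-\is(G)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transition}(2)]
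It suffices to consider $\delta=2$. By Lemma~\ref{lem:two}, an $r$-approximation with $r<\frac{5/2}{3-2\beta}$ distinguishes the two cases of Theorem~\ref{thm:is} for small enough $\epsilon$. This fraction equals $\frac54$ for $\beta=\frac12$, and exceeds $1.03$ for $\beta=1-1/\sqrt2$.
\end{proof}

\section{Tight hardness of approximation with $\delta$-extension}\label{sec:hard}

It remains to prove Theorems~\ref{thm:explicit}(2) and~\ref{thm:general}(2). Both follow from one reduction, which turns the value of any stack into a hardness factor. We begin with the problem from which we reduce.

\subsection{Permutation systems}

A \emph{$q$-system} is a nonempty finite set $X$ with a relation $E_\sigma\subseteq X\times X$ for each permutation $\sigma$ of $[q]$. For $\eta>0$, we call it
\begin{itemize}
\item \emph{$\eta$-colorable} if there are disjoint $X_1,\ldots,X_q\subseteq X$, each of size at least $(1-\eta)|X|/q$, such that $E_\sigma$ meets $X_i\times X_j$ only when $j=\sigma(i)$;
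\item \emph{$\eta$-dense} if $E_\sigma$ meets $Y\times Y$ for every $\sigma$ and every $Y\subseteq X$ with $|Y|\geq\eta|X|$.
\end{itemize}

\begin{lemma}\label{lem:systems}
For every $q\geq2$ and $\eta>0$, there is a polynomial-time reduction that maps satisfiable $3$-CNF formulas to $\eta$-colorable $q$-systems, and unsatisfiable ones to $\eta$-dense $q$-systems.
\end{lemma}

The proof is a routine long-code reduction, modelled on those in~\cite{DMR,BK,KMTV}. It uses two known results. The first is the Unique Games Theorem, in the equivalent form due to Khot and Regev.

\begin{theorem}[{\cite{UGT} and \cite[Section~3]{KR}}]\label{thm:ug}
For every $\zeta>0$ there is $R$ such that the following problem is $\mathsf{NP}$-hard. The input is a bipartite multigraph with sides $A,B$, where all vertices of $A$ have the same positive degree, together with a permutation $\pi_e$ of $[R]$ for each edge $e$. A labeling $\Lambda\colon A\cup B\to[R]$ satisfies $e=ab$, where $a\in A$, if $\Lambda(a)=\pi_e(\Lambda(b))$. One has to distinguish two cases:
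\begin{itemize}
\item some labeling satisfies all edges incident to a set $A'\subseteq A$ with $|A'|\geq(1-\zeta)|A|$;
\item no labeling satisfies more than a $\zeta$ fraction of the edges.
\end{itemize}
\end{theorem}

The second concerns the low-degree influences $I_i^{\leq k}(f)\geq 0$ of a function $f\colon\Omega^R\to[0,1]$, where $\Omega$ is a finite set with the uniform measure; see~\cite[Section~2]{DMR}. They sum to at most $k$, are permuted along with the coordinates, and do not change when $\Omega$ is relabeled. The following is a special case of~\cite[Theorem~3.1]{DMR}.

\begin{theorem}[\cite{DMR}]\label{thm:dmr}
Let $T$ be a symmetric, irreducible and aperiodic Markov operator on $\Omega$, and let $\mu>0$. There are $k$ and $\theta>0$ such that for every $R$, if $f,g\colon\Omega^R\to[0,1]$ have means at least $\mu$ and $\langle f,T^{\otimes R}g\rangle=0$, then $I_i^{\leq k}(f)\geq\theta$ and $I_i^{\leq k}(g)\geq\theta$ for some $i\in[R]$.
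\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:systems}]
Let $\Omega\coloneqq([q]\times[m])\cup\{*\}$, with $m$ so large that $1/|\Omega|\leq\eta/2$. A permutation of $[q]$ acts on $\Omega$ through the first component and fixes $*$. Two symbols are \emph{compatible} if they are equal or one of them is $*$. Put $T(\omega,*)=T(*,\omega)\coloneqq1/|\Omega|$ for all $\omega\in\Omega$, put $T(\omega,\omega)\coloneqq1-1/|\Omega|$ for $\omega\neq*$, and let all other entries be zero. Take $k,\theta$ from Theorem~\ref{thm:dmr} for $T$ and $\mu=\eta/2$. Then take an instance from Theorem~\ref{thm:ug} for some $\zeta<\frac\eta2\min(1,\theta^2/k^2)$.

Let $X\coloneqq A\times\Omega^R$. Put the pair $((a,x),(a',x'))$ into $E_\sigma$ if there are edges $e=ab$ and $e'=a'b$, possibly equal, such that $\sigma(x_{\pi_e(i)})$ is compatible with $x'_{\pi_{e'}(i)}$ for all $i\in[R]$.

In the first case of Theorem~\ref{thm:ug}, let $X_j$ consist of all $(a,x)$ with $a\in A'$ and $x_{\Lambda(a)}\in\{j\}\times[m]$. These sets have the required size, and compatibility at the coordinate $i=\Lambda(b)$ shows that the system is $\eta$-colorable.

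For the second case, suppose that $|Y|\geq\eta|X|$ and some $E_\sigma$ misses $Y\times Y$. Let $f_a$ be the indicator function of $\{x\colon(a,x)\in Y\}$. Call $a\in A$, and every edge incident to it, \emph{heavy} if $f_a$ has mean at least $\eta/2$. At least an $\eta/2$ fraction of $A$, and hence of the edges, is heavy. For $e=ab$ define $f_e(y)\coloneqq f_a(x)$, where $x_{\pi_e(i)}=y_i$ for all $i$. Let
\[
L_a\coloneqq\{i\colon I_i^{\leq k}(f_a)\geq\theta\}\qquad\text{and}\qquad L_e\coloneqq\pi_e^{-1}(L_a)=\{i\colon I_i^{\leq k}(f_e)\geq\theta\}.
\]
These sets have size at most $k/\theta$. If heavy edges $e,e'$ have the same endpoint in $B$, then $\langle f_e\circ\sigma^{-1},T^{\otimes R}f_{e'}\rangle=0$ by the choice of $Y$. So $L_e\cap L_{e'}\neq\emptyset$ by Theorem~\ref{thm:dmr}.

Label each heavy $a$ by a random element of $L_a$. For each $b\in B$ incident to a heavy edge, fix one such edge $e'$ and label $b$ by a random element of $L_{e'}$. All choices are uniform and independent, and other vertices are labeled arbitrarily. Every heavy edge is satisfied with probability at least $\theta^2/k^2$. So some labeling satisfies more than a $\zeta$ fraction of the edges, a contradiction.
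\end{proof}

\subsection{Statement of the reduction}

\begin{lemma}\label{lem:reduction}
Fix $\delta>0$, a stack $\Ii$, an integer $q\geq2$ and a number $r<\val_\delta(\Ii,q)$. There are $\eta>0$ and a polynomial-time algorithm that, given a $q$-system, constructs an instance $(\points,\sets,\w)$ of \WSSC{} and a number $W>0$ such that:
\begin{enumerate}
\item all segments are axis-parallel, and all their weights occur in $\Ii$;
\item if the system is $\eta$-colorable, then $\opt\leq W$; and
\item if the system is $\eta$-dense, then $\w(\sol)>rW$ whenever $\sol\subseteq\sets$ and $\sol^{[\delta]}$ covers $\points$.
\end{enumerate}
\end{lemma}

We derive both theorems before proving the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:general}(2)]
An instance with one point and one segment excludes $r<1$. If $1\leq r<\rho(\delta)$, choose $\Ii$ and $q$ with $\val_\delta(\Ii,q)>r$. Then $q\geq2$, because $\val_\delta(\Ii,1)\leq1$. Compose the reductions of Lemmas~\ref{lem:systems} and~\ref{lem:reduction}. An $r$-approximation returns a solution of weight at most $rW$ if and only if the initial formula is satisfiable.
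\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(2)]
By the same argument, it suffices to exhibit stacks with unit weights and large value. A \emph{chain} consists of intervals $J_1,\ldots,J_n$ laid end to end, each taken with some multiplicity. It is \emph{separated} if
\begin{itemize}
\item every $J_i$ has a point lying in no $J_j^{[\delta]}$ with $j\neq i$, and
\item the common endpoint of $J_i$ and $J_{i+1}$ lies in no $J_j^{[\delta]}$ with $j\notin\{i,i+1\}$.
\end{itemize}
A \emph{group} is a set of the form $\{i\}$ or $\{i,i+1\}$, and its \emph{mass} is the sum of the corresponding multiplicities. In a separated chain, each group has a point whose depth equals its mass and which only the intervals of this group can cover. So $g$ disjoint groups, each of mass at least $t$, certify that $c(t)\geq g$.

\smallskip
\emph{Case $\delta<2$.} The chain of two unit intervals is separated. With multiplicities $1,1$ we have $c(1)=2$ and $c(2)=1$, so the value for $q=2$ is $\frac32$.

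\smallskip
\emph{Case $\delta<1$.} Every chain of unit intervals is separated. Take $4k$ of them, with the multiplicities $2,1,1,2$ repeated $k$ times. The total weight is $6k$. Each block splits as $2\mid1\mid1\mid2$, as $2\mid1{+}1\mid2$, and as $2{+}1\mid1{+}2$, and there is a group of mass $4$ between consecutive blocks. Thus $c(1)\geq4k$, $c(2)\geq3k$, $c(3)\geq2k$ and $c(4)\geq k-1$. The value for $q=4$ is at least $\frac{5k-1}{3k}$, which tends to $\frac53$.

\smallskip
\emph{Case $\delta<\sqrt5-1=2/\varphi$.} Consider four intervals of lengths $1,\varphi,\varphi,1$. At each end, the outer ones grow by less than $1/\varphi$ and the inner ones by less than $1$. As $\varphi=1+1/\varphi$, this chain is separated. Place five such chains far apart, with the multiplicities below. The $g$-th entry in the last column is a mass attained or exceeded by each of some $g$ disjoint groups.
\[
\begin{array}{l|c|l}
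\text{multiplicities}&\text{copies}&\text{masses}\\ \hline
2,4,6,10&2&16,\ 10,\ 6,\ 2\\
8,4,4,8&1&12,\ 12,\ 8,\ 4\\
4,5,9,0&1&14,\ 9,\ 4\\
7,7,0,0&1&14,\ 7
\end{array}
\]
The total weight is $100$, and $c(t)$ is at least the number of entries that are at least $t$, with the first row counted twice. Two entries equal $16$. The other fifteen form a multiset invariant under $x\mapsto16-x$, and exactly one of the inequalities $x\geq t$ and $16-x\geq17-t$ holds for each $x$. Hence $c(t)+c(17-t)\geq4+15$ for all $t\in[16]$. The value for $q=16$ is at least $\frac{16\cdot19}{200}=\frac{38}{25}$.
\end{proof}

These stacks also give the lower bounds on $\rho$ announced in the introduction.

\subsection{Construction}

We turn to Lemma~\ref{lem:reduction}. Let $(X,(E_\sigma)_\sigma)$ be the given $q$-system. All parameters chosen below depend only on $\delta$, $\Ii$, $q$ and $r$.

\paragraph*{The template.}
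Call two reals equivalent if they lie in the same members of $\Ii$ and in the same members of $\Ii^{[\delta]}$. Let $P$ contain one point from each of the finitely many classes. A subfamily $\Tt\subseteq\Ii$ \emph{misses} $p\in P$ if $\Tt^{[\delta]}$ does not cover $p$. The \emph{deficit} $\df(\Tt)$ is the largest depth of a point of $P$ missed by $\Tt$. It is well defined and nonnegative, since some point of $P$ lies outside all extensions. By the choice of $P$,
\begin{equation}\label{eq:deficit}
\w(\Tt)\geq c(t)\qquad\text{whenever }t>\df(\Tt).
\end{equation}

Prolong each $s\in\Ii$ slightly at both ends, obtaining pairwise distinct intervals $\tilde s$ with rational endpoints. If the prolongations are small enough, then the points $p\in P$ have pairwise disjoint bounded neighborhoods $O_p$ such that, for all $s\in\Ii$,
\begin{equation}\label{eq:robust}
p\in s\ \Longrightarrow\ O_p\subseteq\tilde s,\qquad\qquad p\notin s^{[\delta]}\ \Longrightarrow\ O_p\cap\tilde s^{[\delta]}=\emptyset.
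\end{equation}
After a rational affine change of coordinates, all $\tilde s$ and $O_p$ lie in $(0,1)$. Choose an integer $M\geq2$ such that each $O_p$ contains an interval $[\frac jM,\frac{j+1}M)$ with integer $j$. Fix one such interval and call it the \emph{cell} of $p$. The intervals $\tilde s$, with weights $\w(s)$, and the cells form the \emph{template}.

Color $\Ii$ with the colors $[q]$ using Lemma~\ref{lem:coloring}, and let $N_p$ be the set of colors of the intervals containing $p$. If $p,p'\in P$ and $d(p)+d(p')\geq q$, then $|N_p|+|N_{p'}|\geq q$. For each such pair, fix a permutation $\sigma_{p,p'}$ of $[q]$ that maps $[q]\setminus N_p$ into $N_{p'}$.

\paragraph*{Scales.}
Choose a rational $\epsilon\in(0,1)$ and an integer $L$ with
\[
\frac{(1-\epsilon)^2}{1+\epsilon}\cdot\val_\delta(\Ii,q)>r\qquad\text{and}\qquad L\geq\frac{2M(|\Ii|+1)}{\epsilon}.
\]
For $0\leq\ell\leq L$, partition $[0,1)$ into $M^\ell$ equal half-open intervals, the \emph{nodes of level $\ell$}. Ordered by inclusion, the nodes form an $M$-ary tree, whose \emph{leaves} are the nodes of level $L$. For a leaf $\alpha$, let $\alpha^\ell$ be its ancestor of level $\ell$. When the template is scaled from $[0,1)$ onto a node of level less than $L$, the cell of $p$ becomes a child of that node; we call it the \emph{$p$-child}.

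A \emph{position} is a triple $z=(\ell,\alpha,\beta)$, where $0\leq\ell<L$ and $\alpha,\beta$ are leaves. There are $Z\coloneqq LM^{2L}$ positions. Put
\[
K\coloneqq2^{2Z|\Ii|},\qquad\eta\coloneqq\frac{\epsilon}{\max(K,q)},\qquad W\coloneqq(1+\epsilon)\cdot Z|X|\cdot\frac{2\w(\Ii)}{q}.
\]

\paragraph*{Segments.}
For every position $z=(\ell,\alpha,\beta)$ and every $a\in X$ we create two gadgets.
\begin{itemize}
\item $H(z,a)$ is a copy of the template on a horizontal line whose $y$-coordinate lies in $\beta$, with the $x$-coordinates scaled onto $\alpha^\ell$.
\item $V(z,a)$ is a copy of the template on a vertical line whose $x$-coordinate lies in $\alpha$, with the $y$-coordinates scaled onto $\beta^\ell$.
\end{itemize}
Every gadget gets a line of its own. The family $\sets$ consists of the segments of all gadgets.

\paragraph*{Points.}
Consider gadgets $H(z,a)$ and $V(z',a')$. The crossing point of their lines is put into $\points$ if there are $p,p'\in P$ such that
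\begin{itemize}
\item it lies in the cell of $p$ in $H(z,a)$ and in the cell of $p'$ in $V(z',a')$;
\item $d(p)+d(p')\geq q$; and
\item $(a,a')\in E_{\sigma_{p,p'}}$.
\end{itemize}
Only segments of these two gadgets can cover this point, with or without extension. At least one of them does, because $d(p)+d(p')>0$. The construction takes polynomial time and has property~(1).

\subsection{Correctness}

Properties (2) and (3) are the subject of the next two claims.

\begin{claim}
If the system is $\eta$-colorable, then $\opt\leq W$.
\end{claim}
\begin{proof}
In the gadgets of an element $a\in X_i$, select the segments of color $i$. In the gadgets of the elements outside $X_1\cup\dots\cup X_q$, select all segments. A given color is selected for at most $(1/q+\eta)|X|\leq(1+\epsilon)|X|/q$ elements, and each element has $2Z$ gadgets. So the total weight is at most $W$.

Consider a point of $\points$ created for $H(z,a)$, $V(z',a')$ and $p,p'$. There are colors $i$ and $j=\sigma_{p,p'}(i)$ such that $i$ is selected for $a$ and $j$ is selected for $a'$. This follows from colorability if both elements lie in $X_1\cup\dots\cup X_q$; otherwise all colors are selected for one of them. By the choice of $\sigma_{p,p'}$, we have $i\in N_p$ or $j\in N_{p'}$. By \eqref{eq:robust}, the point is covered without extension.
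\end{proof}

\begin{claim}
If the system is $\eta$-dense and $\sol^{[\delta]}$ covers $\points$, then $\w(\sol)>rW$.
\end{claim}
\begin{proof}
In each gadget, $\sol$ selects a subfamily of $\Ii$. The \emph{type} of $a\in X$ is the list $(\Tt^{\mathrm h}_z,\Tt^{\mathrm v}_z)_z$ of the subfamilies selected in the gadgets $H(z,a)$ and $V(z,a)$. There are at most $K$ types. A type is \emph{popular} if at least $\eta|X|$ elements have it. All but at most $K\eta|X|\leq\epsilon|X|$ elements have popular types. Fix one popular type.

For leaves $\alpha,\beta$, let $\hor(\alpha,\beta)$ be the largest depth of a point $p\in P$ with the following property: for some position $z=(\ell,\gamma,\beta)$, the family $\Tt^{\mathrm h}_z$ misses $p$, and the $p$-child of $\gamma^\ell$ contains $\alpha$. Symmetrically, let $\ver(\alpha,\beta)$ be the largest depth of a point $p'\in P$ such that for some position $z'=(\ell',\alpha,\gamma')$, the family $\Tt^{\mathrm v}_{z'}$ misses $p'$, and the $p'$-child of $(\gamma')^{\ell'}$ contains $\beta$. Either value is $-1$ if there is no such point. We first show that
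\begin{equation}\label{eq:leaf}
\hor(\alpha,\beta)+\ver(\alpha,\beta)\leq q-1\qquad\text{whenever both summands are nonnegative.}
\end{equation}
Suppose not, and let $p,z,p',z'$ attain the two values. Since the system is $\eta$-dense, there are elements $a,a'$ of our type with $(a,a')\in E_{\sigma_{p,p'}}$. The lines of $H(z,a)$ and $V(z',a')$ cross inside $\alpha\times\beta$, hence in the cells of $p$ and $p'$. So the crossing point belongs to $\points$. By \eqref{eq:robust} it is not covered by $\sol^{[\delta]}$, a contradiction.

Call a position $z=(\ell,\alpha,\beta)$ \emph{horizontally bad} if $\df(\Tt^{\mathrm h}_z)>\hor(\alpha,\beta)$. The many scales ensure that such positions are rare. To see this, define
\[
m_\ell(\alpha,\beta)\coloneqq\min\{\hor(\gamma,\beta)\colon\gamma\text{ is a leaf contained in }\alpha^\ell\}.
\]
These functions are integer-valued and satisfy $-1\leq m_0\leq m_1\leq\dots\leq m_L\leq|\Ii|$. Let $z=(\ell,\alpha,\beta)$ be horizontally bad, and let $p$ be a point of depth $\df(\Tt^{\mathrm h}_z)$ missed by $\Tt^{\mathrm h}_z$. The position $z$ witnesses that $\hor(\gamma,\beta)\geq d(p)$ for every leaf $\gamma$ in the $p$-child of $\alpha^\ell$. Hence every such $\gamma$ satisfies
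\[
m_{\ell+1}(\gamma,\beta)\geq d(p)>\hor(\alpha,\beta)\geq m_\ell(\gamma,\beta).
\]
In other words, for fixed $\ell$ and $\beta$, if a node of level $\ell$ contains a leaf that gives a horizontally bad position, then $m_{\ell+1}-m_\ell\geq1$ on at least a $1/M$ fraction of its leaves. Taking expectations over uniformly random leaves $\alpha,\beta$, we find that the fraction of horizontally bad positions is at most
\[
\frac1L\sum_{\ell=0}^{L-1}M\cdot\mathbb{E}[m_{\ell+1}-m_\ell]=\frac ML\cdot\mathbb{E}[m_L-m_0]\leq\frac{M(|\Ii|+1)}{L}\leq\frac\epsilon2.
\]
By symmetry, at most an $\epsilon/2$ fraction of the positions is \emph{vertically bad}, meaning that $\df(\Tt^{\mathrm v}_z)>\ver(\alpha,\beta)$.

Let $z$ be bad in neither sense. Deficits are nonnegative, so \eqref{eq:leaf} applies and gives $\df(\Tt^{\mathrm h}_z)+\df(\Tt^{\mathrm v}_z)\leq q-1$. Then $t\coloneqq\df(\Tt^{\mathrm h}_z)+1$ belongs to $[q]$, and $q+1-t>\df(\Tt^{\mathrm v}_z)$. By \eqref{eq:deficit},
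\[
\w(\Tt^{\mathrm h}_z)+\w(\Tt^{\mathrm v}_z)\geq c(t)+c(q+1-t)\geq\frac{2\w(\Ii)}{q}\cdot\val_\delta(\Ii,q).
\]
We sum this over all elements of popular types and, for each of them, over the positions that are not bad for its type. The result is
\[
\w(\sol)\geq(1-\epsilon)^2\cdot Z|X|\cdot\frac{2\w(\Ii)}{q}\cdot\val_\delta(\Ii,q)=\frac{(1-\epsilon)^2}{1+\epsilon}\cdot\val_\delta(\Ii,q)\cdot W>rW.\qedhere
\]
\end{proof}

This establishes Lemma~\ref{lem:reduction}, and with it Theorems~\ref{thm:explicit} and~\ref{thm:general}.

\end{document}
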